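\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exc}{Exc}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\C{\mathcal{C}}\def\F{\mathcal{F}}\def\M{\mathcal{M}}\def\Q{\mathcal{Q}}
\def\H{\mathcal{H}}\def\one{\mathbf{1}}\def\v{\vec v}

\title{The flow constant in first passage percolation\\ when the infinite capacities are critical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Give the edges of $\ZZ^d$ independent capacities with law $G$ on $[0,+\infty]$. Rossignol and Th\'eret proved that rescaled maximal flows converge to a flow constant, which is continuous in $G$, provided that $G(\{+\infty\})<p_c(d)$. We remove this hypothesis in dimensions $2$ and $3$: both results hold, with values in $[0,+\infty]$, for every law except one, and both fail for that law. The main point is that the flow constant is infinite at the threshold $G(\{+\infty\})=p_c(d)$. This is false when $d\ge11$. In every dimension we give nearly matching necessary and sufficient conditions for finiteness, in terms of the radius of the critical cluster. As a consequence, a conjecture of Zhang on the size of critical minimal cutsets is true for $d\le3$ and false for $d\ge11$.

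\medskip
\noindent{\it AMS 2010 subject classifications:} primary 60K35, secondary 82B43.

\noindent{\it Keywords:} First passage percolation, maximal flow, minimal cutset, continuity, critical percolation.

\section{Introduction}

The flow constant $\nu_G$ is the amount of fluid per unit area that can cross a large piece of $\ZZ^d$ whose edges have i.i.d.\ capacities of law $G$. Equivalently, it is the cost per unit area of the cheapest separating surface. Its study in dimension $3$ goes back to Kesten \cite{K87}. The most general law of large numbers and continuity theorem that we know of are those of Rossignol and Th\'eret \cite{RT18}. They need no moment, but they need the edges of infinite capacity to be subcritical.

What happens at the threshold? A surface of finite cost must then go around every critical cluster, and the question is whether it can do so with a bounded area per unit of base. Zhang \cite[Section 1]{Z18} conjectured that critical minimal cutsets have a much larger area than their base. Dembin and Th\'eret \cite{DT} found the asymptotic area in the subcritical case and left the critical one aside.

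We show that the answer depends on the dimension. For $d=2,3$ the area diverges, and this extends the two main theorems of \cite{RT18} to their largest possible range (Theorem \ref{t:main}). For $d\ge11$ it stays bounded, and the flow constant jumps from a finite value to $+\infty$ (Theorems \ref{t:crit} and \ref{t:all}).

Section \ref{s:def} contains the definitions, the statements and the strategy. Section \ref{s:geo} studies surfaces of bounded area, and Section \ref{s:obs} studies clusters as obstacles to them. The two are combined in Section \ref{s:crit}. Convergence and continuity are deduced in Section \ref{s:end}.

\section{Definitions, background and main results}\label{s:def}

\subsection{Definition of the maximal flows}

Let $d\ge2$, and let $p_c=p_c(d)$ be the critical parameter of bond percolation on $\ZZ^d$. The capacities $t_G(e)$ are i.i.d.\ with law $G$ on $[0,+\infty]$, and different laws are coupled monotonically. The maximal flow between two sets of vertices of a finite graph is the minimal total capacity of a \emph{cutset}, that is, of a set of edges separating them.

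For a non-degenerate hyperrectangle $A$ with unit normal $\v$, let $\cyl(A,h)=A+[-h,h]\v$. As in \cite{RT18}, $\phi_G(A,h)$ is the maximal flow in $\cyl(A,h)$ from its top to its bottom, and $\tau_G(A,h)$ is the maximal flow from the upper half of its boundary to the lower half. A function $h$ is \emph{mild} if $h(N)/\log N\to\infty$ and $h(N)/N\to0$. We set $A_0=[-\frac12,\frac12]^{d-1}\times\{0\}$, and write $\Phi_G(N,h)=\phi_G(2NA_0,h)$ for the flow through $[-N,N]^{d-1}\times[-h,h]$.

\subsection{Background on maximal flows}

\begin{thm}[\cite{RT10,Z00}]\label{t:bdd}
Let $G$ have bounded support and let $h(N)\to\infty$. Then $\tau_G(NA,h(N))/\H^{d-1}(NA)$ converges a.s.\ and in $L^1$ to a constant $\nu_G(\v)$. So does $\phi_G(NA,h(N))/\H^{d-1}(NA)$ if $h(N)=o(N)$. The homogeneous extension of $\nu_G$ is convex, and $\nu_G(\v)>0$ if and only if $G(\{0\})<1-p_c$.
\end{thm}

Let $G^K$ be the law of $\min(t_G(e),K)$. For an arbitrary $G$ we adopt the definition of \cite{RT18},
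$$\nu_G(\v)=\lim_{K\to\infty}\nu_{G^K}(\v)\in[0,+\infty].$$
This is non-decreasing in $G$ for the stochastic order $\preceq$. Convexity and the lattice symmetries give
\begin{equation}\label{e:norm}
\|\v\|_\infty\,\nu_G(e_d)\le\nu_G(\v)\le\|\v\|_1\,\nu_G(e_d),
\end{equation}
so the finiteness of $\nu_G$ does not depend on the direction. Consider the following two properties of $G$.
\begin{itemize}
\item[(LLN)] For every $\v$, every $A$ normal to $\v$ and every mild $h$, $\phi_G(NA,h(N))/\H^{d-1}(NA)\to\nu_G(\v)$ a.s.
\item[(Cont)] For every sequence $G_n$ of laws on $[0,+\infty]$ converging weakly to $G$, $\nu_{G_n}\to\nu_G$ uniformly on the unit sphere. When $\nu_G=+\infty$, this means $\inf_{\v}\nu_{G_n}(\v)\to+\infty$.
\end{itemize}

\begin{thm}[{\cite[Theorems 2.4 and 2.6]{RT18}}]\label{t:RT}
If $G(\{+\infty\})<p_c$, then $\nu_G<+\infty$, and {\rm(LLN)} and {\rm(Cont)} hold.
\end{thm}

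(In (Cont), the assumption $G_n(\{+\infty\})<p_c$ made in \cite{RT18} is automatic for large $n$.) We also need Zhang's bound on the size of cutsets \cite{Z18}, in the uniform form of \cite[Proposition 4.2]{RT10} and \cite[Lemma 5.6]{RT18}.

\begin{thm}\label{t:size}
Suppose that $G(\{0\})<1-p_c$. There is $c_G>0$ such that, for all large $K$ and all $\beta>0$, the following event has probability tending to $0$ as $N\to\infty$: $\tau_{G^K}(NA_0,N)\le c_G\beta N^{d-1}$, and every minimal cutset for this flow has at least $\beta N^{d-1}$ edges.
\end{thm}

Write $\C(x)$ for the cluster of $x$ in bond percolation. We use the Harris and BK inequalities, the exponential tail of $|\C(0)|$ for $p<p_c$ (see \cite{G}), and three facts at $p_c$.
\begin{itemize}
\item[(P1)] $\EE_{p_c}[1-e^{-t|\C(0)|}]\ge c\sqrt t$ for small $t>0$ \cite{AB}.
\item[(P2)] The box $[0,3h]^{d-1}\times[0,h]$ is crossed in the short direction with probability bounded below uniformly in $h$ \cite[Theorem 5.1]{K82}.
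\item[(P3)] If $d\ge11$, then $\C(0)$ reaches distance $k$ with probability at most $Ck^{-2}$ \cite{KN,FH}.
\end{itemize}

\subsection{Main results}

One law plays a special role:
$$G_*=(1-p_c)\,\delta_0+p_c\,\delta_{+\infty}.$$
By Theorem \ref{t:bdd}, $\nu_{G_*}=0$.

\begin{thm}\label{t:main}
Let $d\in\{2,3\}$. Every probability measure $G\ne G_*$ on $[0,+\infty]$ satisfies {\rm(LLN)} and {\rm(Cont)}, and
$$\nu_G<+\infty\iff G(\{+\infty\})<p_c.$$
The law $G_*$ satisfies neither {\rm(LLN)} nor {\rm(Cont)}.
\end{thm}

This follows from two results valid in all dimensions. Set
$$b=\frac1{\max(2,d-1)},$$
and, when $\C(0)$ is finite, let $Z$ be a uniformly chosen point of $\C(0)$.

\begin{thm}\label{t:crit}
Let $d\ge2$, $G(\{+\infty\})=p_c$ and $G\ne G_*$.
\begin{itemize}
\item[$(i)$] If $\nu_G<+\infty$, then $\PP_{p_c}[|\C(0)|\ge n]=o(n^{-b})$, and $\EE_{p_c}\|Z\|^s<\infty$ for every $s\in(0,1)$. In particular, $\nu_G=+\infty$ if $d\in\{2,3\}$.
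\item[$(ii)$] If $\C(0)$ is a.s.\ finite at $p_c$, $\EE_{p_c}\|Z\|<\infty$ and $\int_{[0,+\infty[}x\,dG(x)<\infty$, then $\nu_G<+\infty$. The first two assumptions hold if $d\ge11$.
\end{itemize}
\end{thm}

\begin{thm}\label{t:all}
Let $d\ge2$. If $G(\{+\infty\})>p_c$, then $\nu_G=+\infty$. If $\nu_G=+\infty$, then {\rm(LLN)} and {\rm(Cont)} hold. If $G(\{+\infty\})=p_c$ and $\nu_G<+\infty$, then both fail.
\end{thm}

Thus Theorem \ref{t:main} is false for $d\ge11$, for instance for $(1-p_c)\delta_1+p_c\delta_{+\infty}$. Zhang's conjecture has the same fate. Let $\psi_G(N,h)$ be the least cardinality of a cutset of capacity $\Phi_G(N,h)$.

\begin{thm}\label{t:zhang}
Let $G$ be a law on $[0,+\infty[$ with an exponential moment and $G(\{0\})=1-p_c$. Let $h=h(N)\to\infty$ be integer valued, with $\log h=o(N^{d-1})$. If $d\in\{2,3\}$, then $\psi_G(N,h)/N^{d-1}\to\infty$ in probability. If $d\ge11$, then $\EE[\psi_G(N,h)]\le CN^{d-1}$.
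\end{thm}

\begin{rem}
We do not decide the dimensions $4\le d\le10$. Theorem \ref{t:crit} reduces them, up to a boundary case, to comparing the tail exponent of $\|Z\|$ with $1$. Numerical estimates of the dimension of critical clusters (about $3.04$ for $d=4$ and $3.53$ for $d=5$) suggest that the change occurs between $4$ and $5$. For $d\ge11$, we also leave open the critical laws whose finite part is not integrable.
\end{rem}

\subsection{About the area of critical cutsets}

In the plane a cutset is a dual path, and Theorem \ref{t:crit}$(i)$ is a relative of the tortuosity theorems of Kesten and Zhang \cite{KZ} and of Aizenman and Burchard \cite{ABu}. From them we take the idea of exploiting many scales. The essential new case is $d=3$, where two difficulties appear. First, (P1) says, in effect, only that critical clusters have dimension at least $2$, which is exactly the borderline for obstructing a surface. Second, no box-crossing theory is available to make obstacles at a given scale local, hence independent.

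We work at $p<p_c$ and sort the clusters by volume. Clusters that are very spread out cannot be avoided at bounded cost (Lemma \ref{l:far}). The others cannot be avoided by a surface that is flat at their scale, and a surface of bounded area is flat at most scales (Lemma \ref{l:flat}). So only a few scales can carry large clusters (Lemma \ref{l:few}), and this bounds the tail of $|\C(0)|$ uniformly in $p<p_c$. Spatial independence is replaced by a lower deviation estimate (Proposition \ref{p:obs}) in the spirit of Janson's inequality \cite{J}.

Three other ideas are borrowed: De Giorgi's excess (see \cite{Gi}) in Lemma \ref{l:flat}, Hutchcroft's tree-splitting and hyperscaling argument \cite{H} in Lemma \ref{l:mom}, and a dyadic form of Gustin's boxing inequality \cite{Gu} in Proposition \ref{p:obs}. The recent proof that there is no percolation at $p_c$ (see \cite{BR}) is not used.

\subsection{More notations}

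We identify $x\in\ZZ^d$ with the cell $x+[0,1[^d$, so that volumes and cardinalities agree. A \emph{dyadic number} is an element of $\{1,2,4,\dots\}$. A \emph{dyadic cube} of dyadic side $\ell$ is a set $\ell(x+[0,1[^d)$ with $x\in\ZZ^d$. We write $kQ$ for the concentric dilate of $Q$ and $\ell(Q)$ for its side.

For $f:\ZZ^d\to\{0,1\}$, let $\sigma=\sigma_f=|Df|$ be the surface measure on the faces separating cells with different values. If $Q$ is a ball, a cube or a union of two adjacent equal cubes, of size $\ell$, and $\bar f_Q$ is the mean of $f$ on $Q$, the Poincar\'e inequality reads
\begin{equation}\label{e:poinc}
\int_Q|f-\bar f_Q|\le C\ell\,\sigma(Q).
\end{equation}
In particular, $\sigma(Q)\ge c\ell^{d-1}$ as soon as each value of $f$ occupies a fixed fraction of $Q$.

Fix an integer $q\ge54d$. In Sections \ref{s:geo} to \ref{s:crit}, constants $c,C,C_1,\dots$ depend only on $d$, $q$ and the number $\kappa$ below, unless stated otherwise. They never depend on $p$. The size $N$ is a power of $4$ and tends to infinity after all other parameters have been fixed.

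\section{Geometry of interfaces}\label{s:geo}

\subsection{Existence of interfaces}

Let $\Omega_N=[-N,N]^d\cap\ZZ^d$ and $\kappa>0$. An \emph{interface} is a function $f:\ZZ^d\to\{0,1\}$ that vanishes outside $\Omega_N$, equals $1$ on $\Omega_N\cap\{x_d\le-\sqrt N\}$, equals $0$ on $\{x_d\ge\sqrt N\}$, and satisfies $\sigma_f(\RR^d)\le\kappa N^{d-1}$. It is \emph{$p$-compatible} if it is constant on every cluster of the $p$-percolation restricted to $\Omega_N$. Under the monotone coupling, it is then $p'$-compatible for all $p'\le p$.

\begin{lem}\label{l:exist}
Suppose that $G(\{+\infty\})=p_c$, $G\neq G_*$ and $\nu_G<+\infty$. Then there is $\kappa$ such that
\begin{equation}\label{e:H}\tag{H}
\text{for every }p<p_c,\qquad \lim_{N\to\infty}\PP[\text{there is a $p$-compatible interface}]=1.
\end{equation}
\end{lem}

\begin{proof}
We have $G(\{0\})<1-p_c$. Let $H_K$ be the law of $1+\min(t_G(e),K)$. The $H_K$-capacity of a cutset is its $G^K$-capacity plus its cardinality. Theorems \ref{t:bdd} and \ref{t:size}, with $\beta=(\nu_G(e_d)+1)/c_G$, give $\nu_{H_K}(e_d)\le\zeta:=\nu_G(e_d)+\beta$ for all large $K$.

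Let $p<p_c$ and $B=(1-p)\delta_1+p\delta_{+\infty}$. Since $B^{K+1}\preceq H_K$, we get $\nu_B(e_d)\le\zeta$. By Theorem \ref{t:RT}, with probability tending to $1$ the cylinder $[-N,N]^{d-1}\times[-\sqrt N,\sqrt N]$ has a cutset made of at most $(\zeta+1)(2N)^{d-1}$ edges, all $p$-closed. Put $f=1$ on the sites joined to the bottom in the cylinder without using this cutset, and on the sites of $\Omega_N$ below the cylinder. Put $f=0$ elsewhere. This is a $p$-compatible interface for a $\kappa$ depending only on $\zeta$ and $d$.
\end{proof}

The rest of this section is deterministic.

\subsection{The skeleton of an interface}

The boundary of $\{f=1\}$ may contain many small islands. We select points at which both values of $f$ are visible at all scales.

\begin{lem}\label{l:skel}
With every interface $f$ one can associate a set of sites $\M\subset[-N/2,N/2]^{d-1}\times[-\sqrt N,\sqrt N]$, called its skeleton, with the following properties.
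\begin{itemize}
\item[$(i)$] $|\M|\ge N^{d-1}/2$, and $\M$ has at most one point in each vertical column.
\item[$(ii)$] For $x\in\M$ and every integer $1\le s\le cN$,
$$\int_{x+[-Cs,Cs]^d}|f(y+se_d)-f(y)|\,dy\ge cs^d.$$
Consequently, for $C\le s\le cN$, each value of $f$ occupies a volume at least $cs^d$ of the Euclidean ball $B(x,s)$.
\item[$(iii)$] For dyadic $L\le N$, let $\Q_L$ be the family of dyadic cubes of side $L$ that meet $\M$. Then $c(N/L)^{d-1}\le|\Q_L|\le C(N/L)^{d-1}$. As $f$ ranges over all interfaces, $\Q_L$ takes at most $\exp(C(N/L)^{d-1})$ values.
\end{itemize}
\end{lem}

\begin{proof}
Call a site $z\in[-N/2,N/2[^{d-1}$ regular if $\sigma(I\times\RR)\le2\kappa\,\ell(I)^{d-1}$ for every dyadic cube $I\ni z$ of $\RR^{d-1}$. The maximal cubes violating this inequality are disjoint and have total volume at most $N^{d-1}/2$. So at least half of the sites are regular.

Fix a regular $z$. The function $f(z,\cdot)$ has at most $2\kappa$ jumps. If $I'\subset I$ are consecutive dyadic cubes containing $z$, then \eqref{e:poinc} in horizontal slices shows that the means of $f(\cdot,t)$ on $I'$ and on $I$ differ in $L^1(dt)$ by at most $C\ell(I)^{2-d}\sigma(I\times\RR)\le C\ell(I)$. Summing over scales, and using $f(z,t)\in\{0,1\}$, we get
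\begin{equation}\label{e:col}
\frac1{|I|}\int_{I\times\RR}|f(z',t)-f(z,t)|\,dz'dt\le C\ell(I)\qquad\text{for dyadic }I\ni z.
\end{equation}
Choose an integer $t(z)$ maximizing $t\mapsto\int_0^t(f(z,u)-\frac12)\,du$ on $[-N,N]$. Then $|t(z)|\le\sqrt N$. Let $\M$ be the set of the points $(z,t(z))$ with $z$ regular. It satisfies $(i)$.

For $\ell\le N/2$, the mean of $f(z,\cdot)$ is at least $\frac12$ on $[t(z)-\ell,t(z)]$ and at most $\frac12$ on $[t(z),t(z)+\ell]$. Take $\ell=2(2\kappa+1)s$. The first interval then contains a subinterval of length $s$ on which $f(z,\cdot)=1$, and the second contains one on which $f(z,\cdot)=0$. So $f(z,\cdot)$ changes value along every progression of step $s$, and
$$\int_{t(z)-\ell}^{t(z)+\ell}|f(z,t+s)-f(z,t)|\,dt\ge s.$$
If $s$ is bounded, this is already $(ii)$. Otherwise apply \eqref{e:col} with $\ell(I)$ a small constant times $s$: the same integral, averaged over the columns of $I$, is at least $s/2$. This proves the first assertion of $(ii)$. The second follows, because the integral in $(ii)$ is at most twice the volume occupied by either value in a slightly larger cube.

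The lower bound in $(iii)$ follows from $(i)$. The upper bound is trivial for $L\le C$ and for $L\ge cN$. Otherwise it holds because $\sigma(3Q)\ge cL^{d-1}$ for $Q\in\Q_L$, by $(ii)$ and \eqref{e:poinc}. Finally, given $\Q_{2L}$, there are at most $2^{2^d|\Q_{2L}|}$ choices for $\Q_L$. Multiplying these bounds over the scales between $L$ and $N$ gives the last claim.
\end{proof}

\subsection{Existence of a flat scale}

\begin{lem}\label{l:flat}
Let $\eta>0$ be small enough. Let $L_1<\dots<L_J$ be dyadic numbers with $J\ge\eta^{-5d}$ and $L_{j+1}\ge\eta^{-5d}L_j$. For $N$ large and every interface $f$, there is $j\ge2$ such that the following holds with $L=L_j$. There are at least $c(N/L)^{d-1}$ cubes $Q\in\Q_L$, with the cubes $3Q$ pairwise disjoint, and for each of them a half-space $H$, such that $\dist(Q,\partial H)\le\eta L$ and
\begin{equation}\label{e:flat}
\int_{3Q}|f-\one_H|\le\eta^2L^d,\qquad \sigma\big(\{y\in3Q:\dist(y,\partial H)\ge\eta L\}\big)\le\eta L^{d-1}.
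\end{equation}
\end{lem}

\begin{proof}
Let $k_j$ be the uniform probability density on $[-3L_j,3L_j]^d$. Set $f_0=f$, $f_j=f_{j-1}*k_j$ and $E_j=\int|\nabla f_j|$. Then $\kappa N^{d-1}\ge E_1\ge E_2\ge\cdots$. The sets
$$W_j=\{y:\eta L_j/2\le\dist(y,\M)\le2\sqrt d\,L_j\}$$
are pairwise disjoint. Hence some $j\ge2$ satisfies
$$E_{j-1}-E_j+\sigma(W_j)\le C\eta^{5d}N^{d-1}.$$
Put $L=L_j$ and $F=f_{j-1}$, and define $\Exc(B)=\int_B|\nabla F|-|\int_B\nabla F|$. This quantity is non-negative and increases with $B$. If $Q\in\Q_L$ and $y\in Q$, then $y+[-3L,3L]^d\supset5Q$, so
$$(|\nabla F|*k_j-|\nabla F*k_j|)(y)\ge(6L)^{-d}\Exc(5Q).$$
Integrating in $y$ gives $\sum_{Q\in\Q_L}\Exc(5Q)\le6^d(E_{j-1}-E_j)$. By Markov's inequality and Lemma \ref{l:skel}$(iii)$, at least half of the cubes of $\Q_L$ satisfy
\begin{equation}\label{e:sel}
\Exc(5Q)+\sigma(W_j\cap3Q)\le C\eta^{5d}L^{d-1},\qquad\sigma(7Q)\le CL^{d-1}.
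\end{equation}
We keep a fraction $3^{-d}$ of them, with disjoint triples.

Fix one such $Q$, and let $B=5Q$. Since $F$ is an average of translates of $f$ by vectors of sup norm at most $4L_{j-1}$,
$$\int_B|\nabla F|\le CL^{d-1},\qquad\int_B|f-F|\le CL_{j-1}L^{d-1}\le C\eta^{5d}L^d.$$
Let $\vec n$ be a unit vector with $\vec n\cdot\int_B\nabla F=|\int_B\nabla F|$, and let $\Psi=\big|\nabla F-|\nabla F|\vec n\big|$. We have $\Psi^2=2|\nabla F|(|\nabla F|-\vec n\cdot\nabla F)$, so the Cauchy--Schwarz inequality gives $\int_B\Psi\le C\eta^{5d/2}L^{d-1}$. If $y,y'\in B$ and $(y'-y)\cdot\vec n\ge0$, then
$$(F(y)-F(y'))_+\le CL\int_0^1\Psi(y+t(y'-y))\,dt.$$
The integral in $t$, integrated over $(y,y')\in B^2$, is at most $2^d|B|\int_B\Psi$: change variables in $y'$ for $t\ge\frac12$ and in $y$ for $t<\frac12$. Therefore
\begin{equation}\label{e:mono}
\iint_{y,y'\in B,\ (y'-y)\cdot\vec n\ge0}(f(y)-f(y'))_+\,dy\,dy'\le C\eta^{5d/2}L^{2d}.
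\end{equation}
Choose $H=\{y:y\cdot\vec n\ge t_0\}$ with $|H\cap B|=\int_Bf$. The sets $B\cap\{f=1\}\setminus H$ and $B\cap\{f=0\}\cap H$ have the same volume, and its square is at most the left side of \eqref{e:mono}. Thus $\int_B|f-\one_H|\le C\eta^{5d/4}L^d$. Since $5d/4>d\ge2$, this gives the first bound in \eqref{e:flat} for small $\eta$.

By Lemma \ref{l:skel}$(ii)$ at scale $\eta L/2$, it also forces every point of $\M\cap4Q$ to lie within distance $\eta L/2$ of $\partial H$. Hence $\dist(Q,\partial H)\le\eta L$, and every $y\in3Q$ with $\dist(y,\partial H)\ge\eta L$ belongs to $W_j$. The second bound in \eqref{e:flat} now follows from \eqref{e:sel}.
\end{proof}

\section{Clusters as obstacles}\label{s:obs}

For $p<p_c$ and dyadic $n$, set
$$\pi_n=\PP_p[n\le|\C(0)|<2n],\qquad\Gamma=\Gamma_p=\max\Big\{1,\Big(\sum_{n\text{ dyadic}}(n^b\pi_n)^q\Big)^{1/q}\Big\},\qquad g_n=\frac{n^b\pi_n}\Gamma.$$
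Then $\Gamma<\infty$ and $g_n\le1$. Our aim is to show that \eqref{e:H} makes $\Gamma_p$ bounded. Write $\theta(\lambda)=\PP_p[|\C(0)|\ge\lambda]$. Since $\theta(k)=\sum_{i\ge0}\pi_{2^ik}$ for dyadic $k$, Minkowski's inequality gives
\begin{equation}\label{e:tail}
\sum_{k\text{ dyadic}}(k^b\theta(k))^q\le C\Gamma^q.
\end{equation}

We call $(p,n)$ a \emph{class} if $n^{1+b}\ge\Gamma$. Its \emph{radius} is the dyadic number $r$ such that
\begin{equation}\label{e:r}
r^d\le n^{1+b}/\Gamma<(2r)^d.
\end{equation}
There are then about $g_n$ clusters of volume in $[n,2n[$ per cube of side $r$. We describe their shape by
$$w(v)=\frac{r^d}n\,\PP_p[n\le|\C(0)|<2n,\ Z=v],\qquad a(\rho)=\sum_{\rho\le\|v\|_\infty<2\rho}w(v)\quad(\rho\text{ dyadic}).$$
The function $w$ is invariant under the symmetries of the lattice, and
\begin{equation}\label{e:mass}
2^{-d}g_n\le\sum_vw(v)\le g_n.
\end{equation}
A class is fixed for the rest of this section.

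\subsection{Local volumes}

Let $V=\{x:|\C(x)|\ge n\}$, and let $V_s$ be the number of points of $V$ in the cube $[0,s[^d$.

\begin{lem}\label{l:mom}
For every $\Lambda\ge C$,
\begin{equation}\label{e:mom}
\sum_{s\le r\text{ dyadic}}s^{-d}\,\EE\big[V_s;\ V_s>\Lambda n(s/r)^{d-1}\big]\le C\Lambda^{-q}\,n/r^d.
\end{equation}
Moreover, for dyadic $s\le r$,
\begin{equation}\label{e:near}
\sum_{\|v\|_\infty<s}w(v)\le Cs/r.
\end{equation}
\end{lem}

\begin{proof}
Join each site to an extra vertex $\mathfrak g$ independently with probability $1-e^{-1/n}$. Since $b<1$,
$$m:=\PP[0\leftrightarrow\mathfrak g]\le\sum_{k\text{ dyadic}}\Gamma k^{-b}\min(1,2k/n)\le C\Gamma n^{-b}\le Cn/r^d.$$
Let $Q=[0,s[^d$, and let $V'_s$ be the number of sites of $Q$ connected to $\mathfrak g$. Then $\EE V'_s=ms^d$, and the conditional mean of $V'_s$ given the percolation on $\ZZ^d$ is at least $V_s/2$. For $\lambda\ge1$, let $\varepsilon$ be the probability that some cluster of the enlarged graph contains at least $\lambda$ sites of $Q$. By Markov's inequality,
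\begin{equation}\label{e:eps}
\varepsilon\le s^d(m+\theta(\lambda))/\lambda.
\end{equation}

We claim that, for $j\ge0$,
\begin{equation}\label{e:BK}
\PP[V'_s\ge(3j+1)\lambda]\le\varepsilon^j\,\PP[V'_s\ge\lambda].
\end{equation}
Take a finite open tree rooted at $\mathfrak g$ that contains the sites counted by $V'_s$. Give an edge weight $1$ if its endpoint farther from the root is in $Q$, and weight $0$ otherwise. Consider a deepest vertex whose descendant tree has weight at least $\lambda$. Each branch issued from it has weight less than $\lambda+1$, so some of these branches form a subtree of weight in $[\lambda,3\lambda]$. Removing them leaves a rooted tree. After $j$ such removals, the rooted tree still has weight at least $\lambda$. The $j+1$ trees are edge-disjoint, and the BK inequality gives \eqref{e:BK}.

If $\varepsilon\le\frac12$, summing \eqref{e:BK} over $j\ge q$ gives $\EE(V'_s-(3q+1)\lambda)_+\le C\varepsilon^qms^d$. By Jensen's inequality, the same bound holds for $V_s/2$ in place of $V'_s$. Hence
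\begin{equation}\label{e:Vs}
\EE[V_s;\ V_s\ge4(3q+1)\lambda]\le C\varepsilon^qms^d.
\end{equation}

Let $\alpha=d/(1+b)$, so that $d-1\le\alpha<d$. Take $\Lambda'=\Lambda/(4(3q+1))$ and $\lambda=\lambda_s=\Lambda'n(s/r)^\alpha$. By \eqref{e:r}, $\lambda_s\ge\Lambda'\Gamma^{1/(1+b)}\ge1$. By \eqref{e:r} and \eqref{e:eps}, the corresponding probability $\varepsilon_s$ satisfies
$$\varepsilon_s\le\frac C\Lambda\Big((s/r)^{d-\alpha}+\frac{\lambda_s^b\,\theta(\lambda_s)}\Gamma\Big).$$
The $\lambda_s$ form a geometric sequence of ratio at least $2$. So \eqref{e:tail} gives $\sum_{s\le r}\varepsilon_s^q\le(C/\Lambda)^q$, and in particular $\varepsilon_s\le\frac12$ when $\Lambda$ is large. Since $(s/r)^\alpha\le(s/r)^{d-1}$, summing \eqref{e:Vs} proves \eqref{e:mom}.

Next, $\EE V_s^2=\int_0^\infty\EE[V_s;V_s>t]\,dt$. Using $\EE V_s\le Cs^dn/r^d$ for $t\le Cn(s/r)^{d-1}$ and \eqref{e:mom} for larger $t$, we get $\EE V_s^2\le Cn(s/r)^{d-1}s^dn/r^d$. By translation invariance and the Cauchy--Schwarz inequality,
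$$\sum_{\|v\|_\infty<s}w(v)\le\frac{r^d}{n^2}\sum_{\|v\|_\infty<s}\PP[0,v\in V]\le\frac{r^d}{n^2}\,3^ds^{-d}\,\EE V_s^2\le C(s/r)^{d-1}.\qedhere$$
\end{proof}

\subsection{The cost of separating two regions}

Let $R\le r$ be dyadic. An \emph{$R$-pair} is a pair $(U,D)$ of disjoint unions of dyadic cubes of side $R$ contained in $[-3N/4,3N/4]^d$. We set
$$I(U,D)=\sum_{x\in D,\ y\in U}w(y-x),\qquad\Delta_f(U,D)=\sigma_f(U\cup D)+\frac1R\int_{U\cup D}|f-\one_D|.$$
The first quantity measures how many clusters of the class are expected to join $D$ to $U$. The second measures how far $f$ is from being $1$ on $D$ and $0$ on $U$.

\begin{prop}\label{p:obs}
There is $C_1\ge1$ with the following property. Let $\Lambda\ge C_1$, $\xi>0$ and $N>16n$. Let $\F$ be a deterministic family of $R$-pairs, all satisfying
\begin{equation}\label{e:cond}
I(U,D)\ge\xi r^d,\qquad C_1\Lambda^{-q}|U\cup D|\le\xi r^d.
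\end{equation}
Then, with probability at least $1-|\F|e^{-\xi/16}$, every $p$-compatible interface $f$ satisfies
$$\Delta_f(U,D)\ge c\,\xi r^{d-1}/\Lambda\qquad\text{for all }(U,D)\in\F.$$
\end{prop}

\begin{proof}
Fix $(U,D)\in\F$ and let $\Theta=\Lambda n/r^{d-1}$. Call $\mu:U\cup D\to[0,1]$ admissible if $\mu(Q)\le\Theta\,\ell(Q)^{d-1}$ for every dyadic cube $Q$ with $\ell(Q)\le R$. Define
$$X=\max_{\mu\text{ admissible}}\ \sum_{\C}\min\big(\mu(\C\cap U),\mu(\C\cap D)\big),$$
where the sum runs over the clusters of $\Omega_N$. Merging clusters cannot decrease the sum, so $X$ is an increasing function of the configuration.

\emph{Step 1: $X\le C\Theta\,\Delta_f(U,D)$ for every $p$-compatible $f$.} Let $W=\{x\in U\cup D:f(x)\ne\one_D(x)\}$. For each cluster $\C$, one of the sets $\C\cap U$ and $\C\cap D$ is contained in $W$. So it suffices to bound $\mu(W\cap Q)$ for $\mu$ admissible and $Q$ one of the cubes of side $R$ of $U\cup D$.

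If $W$ has density at least $2^{-d-1}$ in $Q$, then $\mu(W\cap Q)\le\Theta R^{d-1}\le C\Theta|W\cap Q|/R$. Otherwise, consider the maximal dyadic subcubes $Q'$ in which $W$ has density at least $2^{-d-1}$. They are disjoint and cover $W\cap Q$. By maximality, the density of $W$ in each of them is at most $\frac12$. By \eqref{e:poinc}, $\mu(Q')\le\Theta\ell(Q')^{d-1}\le C\Theta\sigma(Q')$. Summing completes Step 1.

\emph{Step 2: $\PP[X\le n\xi/8]\le e^{-\xi/16}$.} Call $x\in V$ bad if it lies in a dyadic cube $Q$ with $\ell(Q)\le R$ and $|V\cap Q|>\Theta\ell(Q)^{d-1}$. Let
$$S_1=\sum_{\C:\ n\le|\C|<2n}\min(|\C\cap U|,|\C\cap D|),\qquad S_2=|\{x\in U\cup D:x\text{ is bad}\}|.$$
The clusters contributing to $S_1$ do not reach the boundary of $\Omega_N$, so they are also clusters of $\ZZ^d$. The indicator of the points of $V\cap(U\cup D)$ that are not bad is admissible. Therefore $X\ge S_1-S_2$.

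Since $\min(|\C\cap U|,|\C\cap D|)\ge|\C\cap U||\C\cap D|/|\C|$, we have $\EE S_1\ge nr^{-d}I(U,D)\ge n\xi$. By \eqref{e:mom} and \eqref{e:cond}, $\EE S_2\le n\xi/10$ if $C_1$ is large enough.

Let $0\le\lambda\le1/(2n)$. The variable $S_2$ is increasing, so the Harris inequality gives $\EE[S_2e^{-\lambda X}]\le\EE S_2\,\EE e^{-\lambda X}$. To treat $S_1$, fix a set $\C$ with $|\C|<2n$, and let $X_\C$ be the value of $X$ after closing all the edges that touch $\C$. Then $X_\C\le X$, and $X_\C$ is independent of the event that $\C$ is a cluster. On this event, $X\le X_\C+|\C|$. Hence
$$\EE[e^{-\lambda X};\ \C\text{ is a cluster}]\ge e^{-1}\,\PP[\C\text{ is a cluster}]\,\EE e^{-\lambda X}.$$
Summing over $\C$ gives $\EE[S_1e^{-\lambda X}]\ge e^{-1}\EE S_1\,\EE e^{-\lambda X}$. Altogether,
$$-\frac d{d\lambda}\log\EE e^{-\lambda X}\ge\Big(\frac1e-\frac1{10}\Big)n\xi\ge\frac{n\xi}4.$$
Thus $\EE e^{-X/(2n)}\le e^{-\xi/8}$, and Markov's inequality completes Step 2.

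The two steps and a union bound over $\F$ prove the proposition.
\end{proof}

\section{Finiteness of the flow constant at criticality}\label{s:crit}

This section proves Theorem \ref{t:crit}. We assume \eqref{e:H} in Sections \ref{ss:far} and \ref{ss:few}. We shall use the following consequence of the symmetry of $w$. Suppose that every $v$ with $\rho\le\|v\|_\infty<2\rho$ has an image $\tilde v$ under a lattice symmetry such that $|\{x\in D:x+\tilde v\in U\}|\ge cN^{d-1}\rho$. Then
\begin{equation}\label{e:I}
I(U,D)\ge cN^{d-1}\rho\,a(\rho).
\end{equation}

\subsection{Spread-out clusters}\label{ss:far}

\begin{lem}\label{l:far}
For every class and every dyadic $u$, $\ a(ur)\le Cu^{-1+1/q}$.
\end{lem}

\begin{proof}
Since $a\le1$, we may assume that $u$ is large. Let $\rho=ur$, and suppose that $u\,a(\rho)\ge C_2u^{1/q}$ for a large constant $C_2$.

Given an interface $f$, let $\mathcal R$ be the union of the dyadic cubes of side $\rho$ within distance $C\rho$ of a cube of $\Q_\rho$, with $C$ large. Then $|\mathcal R|\le CN^{d-1}\rho$. Let $D$ be the union of the dyadic cubes of side $r$ in $\mathcal R$ on which $f$ has mean at least $\frac12$, and let $U=\mathcal R\setminus D$. By \eqref{e:poinc},
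\begin{equation}\label{e:D}
\int_{\mathcal R}|f-\one_D|\le CrN^{d-1},\qquad\text{hence}\qquad\Delta_f(U,D)\le CN^{d-1}.
\end{equation}
Let $\F$ be the family of the $r$-pairs obtained in this way from all interfaces.

We first count them. Given $\Q_\rho$, a pair is determined by one bit for each cube of side $\rho$ in $\mathcal R$, and by the list of the faces separating a cube of $D$ from a cube of $U$. By \eqref{e:poinc} this list has at most $M=\lceil C(N/r)^{d-1}\rceil$ entries, chosen among at most $CuM$ faces. With Lemma \ref{l:skel}$(iii)$, this gives
$$\log|\F|\le C(N/r)^{d-1}\log u.$$

We now check \eqref{e:I}. Up to a symmetry, $v_d=\|v\|_\infty\in[\rho,2\rho[$. Put $v'=(-v_1,\dots,-v_{d-1},v_d)$ and $s=2v_d$, so that $v+v'=se_d$. Sum Lemma \ref{l:skel}$(ii)$ over $x\in\M$. Each site is counted at most $C\rho^{d-1}$ times, so at least $cN^{d-1}\rho$ sites $y$ within distance $C\rho$ of $\M$ satisfy $f(y+se_d)\ne f(y)$. For such sites, $y$, $y+v$ and $y+se_d$ lie in $\mathcal R$. As $u$ is large, \eqref{e:D} shows that $\one_D(y+se_d)\ne\one_D(y)$ for at least half of them. For each of these, one of the two steps $v$, $v'$ passes between $D$ and $U$. So one of $\pm v,\pm v'$ can serve as $\tilde v$.

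Apply Proposition \ref{p:obs} with $R=r$, $\Lambda=C_1u^{1/q}$ and $\xi=c(N/r)^{d-1}u\,a(\rho)$. If $C_2$ is large, then \eqref{e:cond} holds and $\log|\F|\le\xi/32$. By \eqref{e:H}, for $N$ large there is a configuration in which the conclusion of the proposition holds and a $p$-compatible interface $f$ exists. The pair built from $f$ then satisfies $\Delta_f(U,D)\ge cC_2N^{d-1}$. This contradicts \eqref{e:D} if $C_2$ is large enough.
\end{proof}

\subsection{Compact clusters}\label{ss:few}

For $\gamma\in\,]0,1]$, say that a dyadic number $\rho$ is \emph{$\gamma$-good} if some class $(p,n)$, with any $p<p_c$, satisfies
$$\gamma r\le\rho\le r/\gamma\qquad\text{and}\qquad a(\rho)\ge\gamma.$$

\begin{lem}\label{l:few}
There are at most $C\gamma^{-26d}$ dyadic numbers that are $\gamma$-good.
\end{lem}

\begin{proof}
By monotonicity in $\gamma$, we may assume that $1/\gamma$ is a large dyadic number. Let $\eta=\gamma^5$, and suppose that more than $\gamma^{-26d}$ numbers are $\gamma$-good. We can extract $J=\eta^{-5d}$ of them, $\rho_1<\dots<\rho_J$, with successive ratios at least $\eta^{-5d}$. Let $(p_j,n_j)$ be corresponding classes, and let $L_j=\gamma^{-4}\rho_j$.

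Fix $j\ge2$ and drop it from the notation. Put $R=\eta L=\gamma\rho$, a dyadic number not exceeding $r$. Suppose that an interface $f$ satisfies the conclusion of Lemma \ref{l:flat} at this index. In each selected cube $3Q$, consider the dyadic cubes of side $R$ at distance at least $R$ from $\partial H$. Put them in $D$ if they lie in $H$, and in $U$ otherwise. By \eqref{e:flat} and Lemma \ref{l:skel}$(iii)$,
\begin{equation}\label{e:small}
\Delta_f(U,D)\le C\gamma^5N^{d-1},\qquad|U\cup D|\le CN^{d-1}L\le C\gamma^{-5}N^{d-1}r.
\end{equation}
Let $\F_j$ be the family of the $R$-pairs obtained in this way from all such interfaces.

Half-spaces cut out at most $(M+1)^{d+1}$ subsets from a set of $M$ points. So there are at most $\eta^{-C}$ possibilities for $(U,D)$ inside a given $3Q$. By Lemma \ref{l:skel}$(iii)$, and since $L\ge\gamma^{-3}r$,
$$\log|\F_j|\le C(N/L)^{d-1}\log(1/\gamma)\le C\gamma^3\log(1/\gamma)\,(N/r)^{d-1}.$$

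To check \eqref{e:I}, let $\rho\le\|v\|_\infty<2\rho$. For each selected cube, some symmetric image $\tilde v$ of $v$ has a component at least $\rho/\sqrt d$ along the outer normal of $H$. Consider the sites $x\in2Q\cap H$ whose distance to $\partial H$ is between $\rho/(3\sqrt d)$ and $2\rho/(3\sqrt d)$. There are at least $cL^{d-1}\rho$ of them, and, as $R\ll\rho\ll L$, they satisfy $x\in D$ and $x+\tilde v\in U$. One image $\tilde v$ serves for a fixed fraction of the selected cubes. So \eqref{e:I} holds, and $I(U,D)\ge c\gamma^2N^{d-1}r$.

Apply Proposition \ref{p:obs} with $\Lambda=1/\gamma$ and $\xi=c\gamma^2(N/r)^{d-1}$. For small $\gamma$, \eqref{e:cond} holds because $q\ge8$, and $\log|\F_j|\le\xi/32$. So, with probability tending to $1$, for every $j\ge2$, every $p_j$-compatible interface satisfies
$$\Delta_f(U,D)\ge c\gamma^3N^{d-1}\qquad\text{for all }(U,D)\in\F_j.$$
By \eqref{e:H} applied to $\max_jp_j$, with probability tending to $1$ some interface is $p_j$-compatible for all $j$. Lemma \ref{l:flat} provides an index $j$ and a pair of $\F_j$ for which this interface satisfies \eqref{e:small}. This is a contradiction for small $\gamma$.
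\end{proof}

\begin{prop}\label{p:Gamma}
Under \eqref{e:H}, $\sup_{p<p_c}\Gamma_p<\infty$.
\end{prop}

\begin{proof}
Fix $p<p_c$ and $g\in\,]0,1]$, and consider the dyadic $n$ with $g_n\ge g$. They all satisfy
\begin{equation}\label{e:triv}
g\Gamma\le n^b.
\end{equation}
Let $C_3$ be a large constant. If $n^{1+b}\le(C_3/g)^d\,\Gamma$, then \eqref{e:triv} gives $n\le Cg^{-d-1}$. There are at most $C\log(2/g)$ such $n$.

Otherwise, $(p,n)$ is a class with $r\ge C_3/(2g)$. By \eqref{e:near}, the vectors with $\|v\|_\infty<cgr$ have total $w$-mass at most $2^{-d-2}g$. By Lemma \ref{l:far}, so do the vectors with $\|v\|_\infty\ge Cg^{-2}r$. By \eqref{e:mass}, a mass at least $2^{-d-1}g$ remains, and it is shared among at most $C/g$ dyadic scales. So there is a $\gamma$-good number within a factor $1/\gamma$ of $r$, where $\gamma=cg^2$. By \eqref{e:r}, each good number arises in this way from at most $C\log(2/g)$ values of $n$. Lemma \ref{l:few} now gives
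$$|\{n:g_n\ge g\}|\le Cg^{-53d}.$$

Since $q\ge54d$, it follows that $\sum_{n:\,g_n<g_0}g_n^q\le Cg_0$ for every $g_0\in\,]0,1]$. If $\Gamma>1$, then $\sum_ng_n^q=1$. So there is a constant $g_0>0$ such that some $n$ has $g_n\ge g_0$.

Apply the above dichotomy to this $n$, with $g=g_0$. In the first case, $n^{1+b}/\Gamma$ is bounded. In the second case, $r$ is within a bounded factor of a $cg_0^2$-good number. These numbers form a finite set that does not depend on $p$, so $n^{1+b}/\Gamma$ is again bounded independently of $p$. By \eqref{e:triv}, $n$ is bounded, and hence so is $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{t:crit}$(i)$}

By Lemma \ref{l:exist} and Proposition \ref{p:Gamma}, $\Gamma_p$ is bounded. In this subsection, constants may also depend on this bound. For fixed $k$, $\theta(k)$ is a polynomial in $p$. Letting $p\uparrow p_c$ in \eqref{e:tail}, we get
$$\sum_{k\text{ dyadic}}\big(k^b\,\PP_{p_c}[|\C(0)|\ge k]\big)^q<\infty.$$
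Thus $\PP_{p_c}[|\C(0)|\ge n]=o(n^{-b})$. If $d\in\{2,3\}$, then $b=\frac12$, and this gives $\EE_{p_c}[\min(1,t|\C(0)|)]=o(\sqrt t)$ as $t\to0$. That contradicts (P1), so $\nu_G=+\infty$ in these dimensions.

Let now $d\ge4$ and $s\in(0,1)$, and choose $q$ so that $s<1-1/q$. For every $p<p_c$ and every dyadic $n\ge C$, $(p,n)$ is a class. By \eqref{e:r}, its radius is of order $n^b$, and $n/r^d\le C/r$. By \eqref{e:mass} and Lemma \ref{l:far},
$$\EE_p\big[\|Z\|^s;\ n\le|\C(0)|<2n\big]\le\frac Cr\Big(r^s+\sum_{u\text{ dyadic}}(ur)^su^{-1+1/q}\Big)\le Cn^{-b(1-s)}.$$
Summing over dyadic $n$ bounds $\EE_p\|Z\|^s$ uniformly in $p<p_c$. Fatou's lemma, applied to the sum over finite clusters, gives the bound at $p_c$. \qed

\subsection{Proof of Theorem \ref{t:crit}$(ii)$}

Choose independently a uniform point in each cluster of edges of infinite capacity. Let $S$ be the union of the clusters whose chosen point has last coordinate at most $0$. Call $x$ misplaced if $\one_S(x)\ne\one_{\{x_d\le0\}}$. The expected number of misplaced sites in a vertical column is $\EE_{p_c}|Z_d|$.

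Every edge of the boundary of $S$ either joins the levels $0$ and $1$ or touches a misplaced site. Given $S$ and the set of infinite edges, these boundary edges have finite capacities with mean $\bar t=(1-p_c)^{-1}\int_{[0,+\infty[}x\,dG(x)$.

In the cylinder $[-N,N]^{d-1}\times[-h,h]$, add the bottom to $S$ and remove the top. The boundary of the resulting set is a cutset, and each new edge in it touches a misplaced site of height $\pm h$. Hence
$$\frac{\EE[\Phi_{G^K}(N,h)]}{(2N+1)^{d-1}}\le\bar t\,(1+2d\,\EE_{p_c}|Z_d|)+4dK\,\PP_{p_c}[|Z_d|\ge h].$$
Take $h=\sqrt N$, let $N\to\infty$ and then $K\to\infty$. We get $\nu_G(e_d)\le\bar t\,(1+2d\,\EE_{p_c}|Z_d|)<\infty$.

If $d\ge11$, then (P3) shows that $\C(0)$ is a.s.\ finite and that its radius is integrable. \qed

\section{Convergence and continuity}\label{s:end}

\subsection{Proof of Theorems \ref{t:all} and \ref{t:main}}

Suppose that $p=G(\{+\infty\})>p_c$, and let $B=(1-p)\delta_0+p\delta_1$. Then $\nu_{G^K}\ge K\nu_B$, and $\nu_B>0$ by Theorem \ref{t:bdd}. So $\nu_G=+\infty$.

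Suppose that $\nu_G=+\infty$. For every integer $K$, Theorem \ref{t:bdd} gives
$$\liminf_{N\to\infty}\frac{\phi_G(NA,h(N))}{\H^{d-1}(NA)}\ge\nu_{G^K}(\v)\quad\text{a.s.},$$
and (LLN) follows by letting $K\to\infty$. If $G_n\to G$ weakly, then $G_n^K\to G^K$ weakly. By Theorem \ref{t:RT}, $\liminf_n\nu_{G_n}(e_d)\ge\nu_{G^K}(e_d)$ for every $K$. With \eqref{e:norm}, this gives (Cont).

Suppose finally that $G(\{+\infty\})=p_c$ and $\nu_G<+\infty$. The laws $(1-\frac1n)G+\frac1n\delta_{+\infty}$ converge to $G$ and have an infinite flow constant, so (Cont) fails. The cylinder $[-N,N]^{d-1}\times[-\sqrt N,\sqrt N]$ contains a number tending to infinity of disjoint boxes as in (P2), each spanning its height. So $\PP[\Phi_G(N,\sqrt N)=+\infty]\to1$, and (LLN) fails. This proves Theorem \ref{t:all}.

Let $d\in\{2,3\}$ and $G\ne G_*$. If $G(\{+\infty\})<p_c$, Theorem \ref{t:RT} applies. Otherwise $\nu_G=+\infty$ by Theorems \ref{t:crit}$(i)$ and \ref{t:all}, so (LLN) and (Cont) hold. Both fail for $G_*$, since $G_*(\{+\infty\})=p_c$ and $\nu_{G_*}=0$. This proves Theorem \ref{t:main}. \qed

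\subsection{Proof of Theorem \ref{t:zhang}}

Let $d\in\{2,3\}$, and let $H_M$ be the law of $1+Mt_G(e)$. Evaluating the $H_M$-capacity of a minimal cutset for $G$ gives
$$\psi_G(N,h)\ge\Phi_{H_M}(N,h)-M\Phi_G(N,h).$$
By \cite[Theorem 3]{Z18}, for every law $H$ with an exponential moment and every height as in the statement, $\Phi_H(N,h)/(2N)^{d-1}\to\nu_H(e_d)$ in $L^1$. Since $\nu_G=0$, the right side above, divided by $(2N)^{d-1}$, tends to $\nu_{H_M}(e_d)$ in probability. As $M\to\infty$, $H_M$ converges weakly to $(1-p_c)\delta_1+p_c\delta_{+\infty}$. By Theorem \ref{t:main}, $\nu_{H_M}(e_d)\to\infty$, which proves the first claim.

Let $d\ge11$. Let $S_0$ be the set of sites joined to the bottom of the cylinder without using a given minimal cutset. Consider the clusters of edges of positive capacity in the cylinder. Let $W$ be the union of those that meet both $\{x_d\le0\}$ and $\{x_d>0\}$. Let $S$ coincide with $S_0$ on $W$ and with $\{x_d\le0\}$ outside $W$.

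The set $S$ contains the bottom and avoids the top. Every edge of positive capacity in its boundary is in the boundary of $S_0$. So the boundary of $S$ is a minimal cutset, and it has at most $(2N+1)^{d-1}+2d|W|$ edges. By (P3), $\PP[x\in W]\le C(1+|x_d|)^{-2}$. Therefore $\EE[\psi_G(N,h)]\le CN^{d-1}$. \qed

\end{document}
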